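\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\sg}{D_{sg}}
\newcommand{\gsg}{D^{\mathbb Z}_{sg}}
\newcommand{\cc}{\mathcal C}
\newcommand{\ck}{\mathcal K}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\cy}{\mathcal Y}
\newcommand{\A}{\mathbb A}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
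\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Singularity categories and cyclically oriented quivers]{Singularity categories of Jacobian algebras of cyclically oriented quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the singularity category of every finite-dimensional Jacobian algebra of a cyclically oriented quiver with a primitive potential. It is the $3$-Calabi-Yau cluster category of an explicit algebra, given by a forest with zero relations of length two. For polygon-tree algebras only type $\A$ occurs, by work of Lu and of Schiffler and Serhiyenko. In general the $2$-cluster category of every tree occurs. The main tool is a gluing theorem along an arrow that lies on at least three chordless cycles. We also classify the CM-finite algebras in this class.
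\end{abstract}

\maketitle

\section{Introduction}

A finite-dimensional Jacobian algebra $A$ is $2$-Calabi-Yau-tilted \cite{Am}. It is therefore Gorenstein of dimension at most one, and its singularity category $\sg(A)$ is $3$-Calabi-Yau \cite{KR}. One would like to read this category off the quiver with potential.

Chen, Geng and Lu did so for cluster-tilted algebras of Dynkin type \cite{CGL}. Lu then introduced polygon-tree algebras. Their quivers are glued from oriented cycles along arrows, each arrow lying on at most two of the cycles. For the \emph{simple} polygon-tree algebras he identified $\sg(A)$ with the stable category of a selfinjective Nakayama algebra \cite{Lu}. Schiffler and Serhiyenko removed the simplicity assumption: for every polygon-tree algebra, which they call a dimer tree algebra, $\sg(A)$ is a $2$-cluster category of type $\A$ \cite{SS1,SS2}. They obtained type $\D$ from skew group algebras and gave examples of type $\E$ in \cite{SS3}, and they studied the deletion of a vertex in \cite{SS4}. In \cite{SS2} they raise the problem of allowing the dual graph of the quiver to be disconnected or to contain cycles.

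Polygon-tree quivers are special \emph{cyclically oriented} quivers, that is, quivers all of whose chordless cycles are oriented \cite{BGZ}. In a general cyclically oriented quiver an arrow may lie on any number of chordless cycles. The Jacobian algebras of these quivers with primitive potentials include all cluster-tilted algebras with a cyclically oriented quiver \cite[Corollary 4.6]{BT}.

This paper treats all finite-dimensional algebras of this class. First, we attach to a cyclically oriented quiver $Q$ an algebra $B_Q$, given by a forest with zero relations of length two, see Definition \ref{def B}. Second, we prove that $\sg(A)$ is the $3$-Calabi-Yau cluster category of $B_Q$, see Theorem \ref{main}. The $2$-cluster category of every tree arises in this way, see Corollary \ref{trees}. Third, we decide when $A$ is CM-finite and find its Dynkin type, see Theorem \ref{CM finite}.

We use the theorem of Schiffler and Serhiyenko as the base of an induction. The new step is Proposition \ref{gluing}, which cuts the graded singularity category along an arrow lying on three or more chordless cycles. The use of a grading follows Iyama and Oppermann \cite{IO} and Amiot and Oppermann \cite{AO}, who realize the singularity categories of $3$-preprojective algebras as cluster categories. They assume that the degree zero part has global dimension at most two, which we cannot assume for our gradings. The module theory of Section 4 is in the spirit of Bergman's work on coproducts \cite{Be}.

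\section{Preliminaries}

Throughout, $K$ is an algebraically closed field and $D=\Hom_K(-,K)$. Modules are finitely generated right modules, and paths are composed from left to right. We write $\Hom^*(X,Y)=\bigoplus_n\Hom(X,Y[n])$. To generate a triangulated category means to generate it as a thick subcategory.

\subsection{Graded singularity categories}
Let $A=J(Q,W)$ be a finite-dimensional Jacobian algebra. A module $M$ is \emph{CM} if $\Ext^1_A(M,A)=0$. As $A$ is $1$-Gorenstein, submodules of CM modules are CM, and $\sg(A)$ is the stable category of CM modules \cite{Bu}. We call $A$ \emph{CM-finite} if it has finitely many indecomposable CM modules.

A \emph{cut} is a set of arrows that meets each term of $W$ exactly once and each oriented cycle at least once. Fix a cut, and give its arrows degree $1$ and all other arrows degree $0$. Then $\Lambda=A_0$ has finite global dimension. The relations have degree at most $1$, so $A$ is the tensor algebra of $A_1$ over $\Lambda$. We write $\gr A$ for the category of graded modules and $\gsg(A)$ for its singularity category, and put $M(1)_i=M_{i+1}$. Morphisms and extensions of graded modules have degree zero.

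The proof of the next lemma is modelled on \cite{AO}.

\begin{lemma}\label{serre}
The Serre functor of $\gsg(A)$ is $\nu=(-1)[3]$.
\end{lemma}
\begin{proof}
Let $P=(P_3\to P_2\to P_1\to P_0)$ be the standard complex of projective bimodules of $(Q,W)$ \cite{Gi}, and let $(-)^\vee=\mathbf R\!\Hom_{A^e}(-,A^e)$. The sequence $P_2\to P_1\to P_0\to A\to0$ is exact, and $P^\vee\cong P(1)[-3]$. By the exactness, $A^\vee\to P^\vee$ is bijective on $H^0$ and $H^1$. Also $H^i(A^\vee)=\Ext^i_A(DA,A)=0$ for $i\geq2$. Truncating $P$ therefore gives a triangle
\[A^\vee(-1)[3]\to P\to A\to A^\vee(-1)[4].\]
Since $M\otimes_AP$ is perfect for every $M$, the functor $-\otimes^{\mathbf L}_AA^\vee$ is isomorphic to $(1)[-4]$ on $\gsg(A)$. Its inverse is $-\otimes^{\mathbf L}_ADA$, which is $\nu[1]$ by Auslander-Reiten duality.
\end{proof}

For an algebra $B$ of finite global dimension, let $\cc_3(B)$ be the idempotent complete triangulated hull of the orbit category $D^b(B)/\nu[-3]$ \cite{Ke}. For an acyclic quiver $\Delta$, the category $\cc_3(K\Delta)=D^b(K\Delta)/\tau^{-1}[2]$ is the \emph{$2$-cluster category} of $\Delta$.

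\begin{proposition}\label{hull}
Suppose that $\gsg(A)$ has a tilting object whose endomorphism algebra $B$ has finite global dimension. Then $\gsg(A)\simeq D^b(B)$ and $\sg(A)\simeq\cc_3(B)$, and the forgetful functor corresponds to the projection.
\end{proposition}
\begin{proof}
The tilting object gives the first equivalence on the level of dg categories. So $(-1)$ corresponds to an invertible complex $Z$ of $B$-bimodules. By Lemma \ref{serre}, $Z\otimes^{\mathbf L}_B(DB[-3])^{-1}$ induces a functor isomorphic to the identity on projective $B$-modules. Hence it is isomorphic to the bimodule $B$, that is, $Z\cong DB[-3]$. The forgetful functor identifies the dg orbit category by $(-1)$ with the full dg subcategory of gradable objects of $\sg(A)$. These objects include the simple modules, so they generate.
\end{proof}

\begin{theorem}[{\cite[Corollary 1.6]{Ha}}]\label{hanihara}
Let $A$ be a finite-dimensional nonnegatively graded CM-finite Gorenstein algebra such that $A_0$ has finite global dimension. Then $\gsg(A)\simeq D^b(K\Delta)$ for a disjoint union $\Delta$ of Dynkin quivers.
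\end{theorem}

Call a graded module \emph{linear} if it is CM and has the form $X\otimes_\Lambda A$, with $X$ in degree $0$. The second condition says that it has a presentation by modules in $\add A$. Parts (b) and (c) below adapt arguments of Yamaura \cite{Ya} and Orlov \cite{Or}.

\begin{lemma}\label{linear}
(a) If $M,N$ are linear, then $\Ext^n(M,N)=0$ for $n\geq2$.

(b) The modules $A_{\geq n}(n)=A_n\otimes_\Lambda A$, $n\geq1$, are linear and generate $\gsg(A)$.

(c) Let $\epsilon$ be a sum of vertex idempotents with $(1-\epsilon)\Lambda\epsilon=0$. Let $\ck\subseteq D^b(\gr A)$ be generated by $\epsilon A$ and some CM modules presented by $\add\epsilon A$. Then $\ck/\thick(\epsilon A)\to\gsg(A)$ is fully faithful.
\end{lemma}
\begin{proof}
(a) By Lemma \ref{serre}, $\Ext^n(M,N)$ is dual to $\underline{\Hom}(N,M(-1)[3-n])$. The module $N$ is presented in degree $0$, while $M(-1)$ and its syzygies live in positive degrees. So this space vanishes for $n\geq2$.

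(b) These modules embed in projectives, so they are linear. Consider the thick subcategory of $D^b(\gr A)$ generated by them and all graded projectives. It contains $(A/A_{\geq n})(n)$, which lives in degrees $-n,\dots,-1$ and has lowest component $\Lambda$. By induction on $n$ it contains all modules living in negative degrees. It also contains $DA(-m)$, which has finite projective dimension and has highest component $D\Lambda$ in degree $m$. Induction on $m\geq0$ gives all modules.

(c) Let $\cp_-$ be generated by the $A(i)$ with $i\geq1$, let $\cp_0=\thick(\epsilon A)$, and let $\cp_+$ be generated by $(1-\epsilon)A$ and the $A(-i)$ with $i\geq1$. Each perfect complex $P$ fits into triangles $P_-\to P\to P'$ and $P_0\to P'\to P_+$ with $P_\bullet\in\cp_\bullet$. Let $\mathcal D$ consist of the complexes whose cohomology lives in nonnegative internal degrees. A map from $P$ to an object of $\mathcal D$ factors through $P'$. Hence $\mathcal D/\thick(\cp_0,\cp_+)\to\gsg(A)$ is fully faithful, by Verdier's criterion. Since $\Hom^*(\ck,\cp_+)=0$, a map from an object of $\ck$ to $P'$ factors through $P_0$. Hence $\ck/\cp_0\to\mathcal D/\thick(\cp_0,\cp_+)$ is fully faithful too.
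\end{proof}

\subsection{Amalgams}
In this subsection triangulated categories are algebraic and idempotent complete, and all spaces $\Hom^*(X,Y)$ are finite-dimensional. An object $U$ is \emph{exceptional} if $\Hom^*(U,U)=K$. A subcategory generated by an exceptional sequence is admissible, so the quotient by it is equivalent to either of its perpendicular categories.

\begin{definition}
Let $\ct_1,\dots,\ct_d$ be thick subcategories of $\ct$, all containing a subcategory $\ct_0$ generated by an exceptional sequence. We call $\ct$ their \emph{amalgam over $\ct_0$} if they generate $\ct$ and the $\ct_j/\ct_0$ are pairwise orthogonal in $\ct/\ct_0$.
\end{definition}

Suppose that $\ct_0$ is generated by one exceptional object $U$. The triangle obtained from $\Hom^*(U,Y)\otimes U\to Y$ shows that the orthogonality is equivalent to the bijectivity of
\[\Hom^*(U,Y)\otimes\Hom^*(X,U)\to\Hom^*(X,Y)\qquad(X\in\ct_i,\ Y\in\ct_j,\ i\neq j).\]

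\begin{lemma}\label{quotient}
Let $\ct$ be the amalgam of $\ct_1,\dots,\ct_d$ over $U$. Let $\cq\subseteq\ct_k$ be admissible in $\ct$, and suppose that $U$ is exceptional in $\ct_k/\cq$. Then $\ct_j\to\ct/\cq$ is fully faithful for $j\neq k$, and $\ct/\cq$ is the amalgam over $U$ of $\ct_k/\cq$ and these $\ct_j$.
\end{lemma}
\begin{proof}
For $j\neq k$ we have $\ct_j\cap{}^\perp U\subseteq{}^\perp\cq$ and $\ct_j\cap U^\perp\subseteq\cq^\perp$. So for $X,Y\in\ct_j$ the quotient functor preserves $\Hom^*(X,Y)$ if $X\in{}^\perp U$, or $Y\in U^\perp$, or $X=Y=U$. This suffices, because $\ct_j$ is generated by $U$ and either of its perpendicular categories. Orthogonality persists, since $\ct/\thick U$ is the product of the $\ct_j/\thick U$ and $\cq$ lies in one factor.
\end{proof}

We need an iterated version. Consider a finite bipartite tree, with vertices of two kinds denoted by $\Sigma$ and $\eta$. Suppose that $\ct$ is generated by thick subcategories $\ct_\Sigma$, and that each $\eta$ is given an exceptional object $U_\eta$ lying in all adjacent $\ct_\Sigma$. We call $\ct$ the \emph{tree amalgam} of the $\ct_\Sigma$ if the composition
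\[\Hom^*(U_{\eta_k},Y)\otimes\Hom^*(U_{\eta_{k-1}},U_{\eta_k})\otimes\dots\otimes\Hom^*(X,U_{\eta_1})\to\Hom^*(X,Y)\]
is bijective for every path $\Sigma_0,\eta_1,\Sigma_1,\dots,\eta_k,\Sigma_k$ of the tree and all $X\in\ct_{\Sigma_0}$, $Y\in\ct_{\Sigma_k}$.

\begin{lemma}\label{tilting}
In a tree amalgam, let $T_\Sigma$ be a basic tilting object of $\ct_\Sigma$ that has shifts of the adjacent $U_\eta$ as distinct summands. Then $\ct$ has a tilting object whose endomorphism algebra is obtained from the $\End(T_\Sigma)$ by identifying the vertices belonging to each $\eta$, with no new relations.
\end{lemma}
\begin{proof}
Working along the tree, shift the $T_\Sigma$ so that each $U_\eta$ occurs with the same shift in all adjacent $T_\Sigma$. Take their sum, keeping one copy of each common summand. The displayed formula shows that this object is tilting and computes its endomorphisms.
\end{proof}

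\subsection{Type $\A$}\label{type A}
Let $L_n$ be the quiver $1\to2\to\dots\to n$. An indecomposable object of $D^b(KL_n)$ is a \emph{boundary object} if it lies on the boundary of the Auslander-Reiten quiver. Up to shift, these are the simple modules and the longest projective module. We use the following standard facts.

If $X$ is a boundary object, then $\nu^{n+1}X\cong X[n-1]$. For $n\geq2$, the objects $X,\nu^{-1}X,\dots,\nu^{-n}X$ list the boundary objects up to shift, without repetition. The object $\bigoplus_{i=1}^n\nu^{-i}X$ is tilting with endomorphism algebra $KL_n/\rad^2$, where $\nu^{-i}X$ corresponds to the vertex $i$. There is also a tilting object with endomorphism algebra $KL_n$ in which $\nu X$ corresponds to $1$ and $X$ to $n$.

\section{Cyclically oriented quivers}

Let $Q$ be a cyclically oriented quiver: it has no loops or oriented $2$-cycles, and each chordless cycle of its underlying graph is oriented. We call the chordless cycles \emph{faces}. The \emph{multiplicity} of an arrow is the number of faces containing it. A \emph{branch arrow} is an arrow of multiplicity at least three.

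By \cite[Theorem 1]{Sp}, each $2$-connected component of $Q$ is either a single arrow or is built from an oriented cycle by repeatedly attaching an oriented cycle along one arrow. We call components of the second kind \emph{blocks}. The cycles used to build a block are exactly its faces. Hence the incidence graph of its faces and arrows is a tree. The polygon-tree quivers are the blocks without branch arrows.

A potential is \emph{primitive} if it is a combination of all faces with nonzero coefficients. Rescaling arrows along the incidence trees changes these coefficients at will. So we take $W$ to be the sum of the faces and write $J(Q)=J(Q,W)$.

\begin{lemma}\label{basic}
Let $Q$ be a block and $\eta$ an arrow. Let $I$ be the ideal of $KQ$ generated by the $\partial_\alpha W$ with $\alpha\neq\eta$.

(a) There are sets of arrows meeting each face exactly once, and each such set is a cut. If $\deg\eta=0$, no other path of degree $0$ is parallel to $\eta$.

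(b) Each face, read from any of its vertices, lies in $I$.

(c) If $\eta$ has multiplicity one, then $\partial_\eta W\notin I$.
\end{lemma}
\begin{proof}
(a) Existence is clear by induction on the number of faces. By the same induction we show that oriented cycles have positive degree, and that $\deg w>\deg\alpha$ for every path $w\neq\alpha$ parallel to an arrow $\alpha$. This is clear for one face. Let $Q$ arise from $Q'$ by attaching a face $\gamma p$ along the arrow $\gamma$, and let $\gamma p'$ be a face of $Q'$. Replacing $p$ by $p'$ preserves degrees, and $p'$ has length at least two. This settles the oriented cycles and the arrows $\alpha$ of $Q'$. An arrow $\alpha$ of $p$ has an end that meets only two arrows, so $w$ is a product of $\alpha$ and an oriented cycle.

(b) Root the incidence tree at $\eta$, and let $w$ be a vertex of a face $C$. One of the two arrows of $C$ at $w$, say $\alpha$, is a child of $C$. Multiplying $\partial_\alpha W$ by $\alpha$ shows that the sum of $C$ and the children of $\alpha$, all read from $w$, lies in $I$. Now use induction from the leaves.

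(c) Put $K$ at each vertex. Let the arrows of the path $\partial_\eta W$ act by $1$ and all other arrows by $0$. Two faces share at most one arrow, so $I$ annihilates this representation, whereas $\partial_\eta W$ does not.
\end{proof}

For the grading by a cut, each component of $KQ$ is finite-dimensional. So $J(Q)$ is the product of the graded components of $KQ/(\partial W)$, and the two algebras coincide if either is finite-dimensional.

Polygon-tree algebras are finite-dimensional \cite{TV,Lu}, but $J(Q)$ need not be. By part (a) below, a triangle with two further triangles attached to each side is a counterexample.

\begin{proposition}\label{good cut}
(a) If $J(Q)$ is finite-dimensional, then some cut contains no branch arrow.

(b) If each face has an arrow of multiplicity one, then $J(Q)$ is finite-dimensional.
\end{proposition}
\begin{proof}
(a) Form the forest whose vertices are the faces and whose edges are the arrows of multiplicity two. Call a face \emph{closed} if it has no arrow of multiplicity one. It suffices to find a matching that covers all closed faces. Suppose that there is none. By the theorems of Hall and Mendelsohn-Dulmage, one colour class of the forest contains a set $S$ of closed faces whose set $S'$ of neighbours is smaller than $S$. Take $S$ minimal. Then $S\cup S'$ is connected, and each face in $S'$ has at least two neighbours in $S$.

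For each branch arrow $\alpha$ on a face of $S$, choose two more faces $\alpha p_\alpha$ and $\alpha q_\alpha$. Call these faces and those of $S\cup S'$ \emph{selected}. Define a representation with $K$ at each vertex as follows. Arrows on a face of $S$, and arrows on no selected face, act by $0$. One arrow of each $q_\alpha$ acts by $-1$. All remaining arrows act by $1$.

An unselected face shares at most one arrow with the union of the selected ones. So every face other than the $\alpha p_\alpha$ and $\alpha q_\alpha$ has at least two zero arrows. As $p_\alpha+q_\alpha$ acts by $0$, all Jacobian relations hold.

We claim that a nonzero arrow starts at each vertex $w$ of a selected face. This is clear unless $w$ lies on some $C\in S$. Let $\alpha$ be the arrow of $C$ ending at $w$. If $\alpha$ is a branch arrow, take the first arrow of $p_\alpha$. Otherwise $\alpha$ lies on a face of $S'$. The next arrow of that face is either nonzero or lies on another face of $S$, with which we repeat the argument. The process stops, since it moves through a tree without backtracking. Hence some oriented cycle acts by a nonzero scalar, and $J(Q)$ is infinite-dimensional.

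(b) By induction on the gluing, each cycle without repeated vertices bounds a disc made of faces. Adjacent faces of the disc have opposite orientations. If the cycle is oriented, all faces sharing an arrow with it have its orientation. A disc with several faces would then contain a face with only inner arrows, contrary to the assumption. So each oriented cycle without repeated vertices is a face, and it vanishes by Lemma \ref{basic}(b). Thus all long paths vanish.
\end{proof}

We now cut $Q$ along its branch arrows. Sharing an arrow of multiplicity two generates an equivalence relation on the faces. The union $\Sigma$ of the faces in one class is a polygon-tree quiver, which we call a \emph{sheet}. The sheets and branch arrows of a block form a bipartite tree.

An arrow of $\Sigma$ is \emph{outer} if it lies on exactly one face of $\Sigma$. A \emph{zigzag} of $\Sigma$ is a maximal path $\alpha_1\cdots\alpha_\ell$ such that each $\alpha_i\alpha_{i+1}$ lies on a face $C_i$ of $\Sigma$ and $C_i\neq C_{i+1}$. These are the cycle paths of \cite{SS2}. Each outer arrow begins one zigzag and ends one. Sending the last arrow of each zigzag to its first arrow permutes the outer arrows cyclically. This gives a \emph{cyclic order} on the branch arrows of $\Sigma$.

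\begin{definition}\label{def B}
Let $m_C$ be the length of a face $C$. For a zigzag $z$, let $g(z)$ be the number of its arrows having multiplicity at least two in $Q$. Put
\[n_\Sigma=1+\sum_{C}(m_C-3)+\sum_z\Big\lfloor\frac{g(z)}2\Big\rfloor,\]
where the sums run over the faces and the zigzags of $\Sigma$. For each sheet take a copy of $L_{n_\Sigma}$, and label its vertices $1,2,\dots$ by the branch arrows of $\Sigma$ in their cyclic order. The remaining vertices get no label. Identify vertices with the same label. The algebra $B_Q$ is the path algebra of the resulting forest, modulo the paths of length two that lie in a single $L_{n_\Sigma}$.
\end{definition}

Proposition \ref{sheet} will show that $\Sigma$ has at most $n_\Sigma$ branch arrows, so the labelling is possible. The next lemma shows that the positions of the labels do not matter. Its second tilting complex is of the kind used by Ladkani \cite{La}.

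\begin{lemma}\label{positions}
Let $B$ be obtained from algebras $KL_{n_\Sigma}/\rad^2$ by identifying labelled vertices along a bipartite tree. The derived equivalence class of $B$ depends only on the tree, the numbers $n_\Sigma$, and the cyclic order of the labels on each $L_{n_\Sigma}$.
\end{lemma}
\begin{proof}
The category $D^b(B)$ is the tree amalgam of the subcategories generated by the projectives at the vertices of each $L_{n_\Sigma}$. Fix one of these quivers, say $L_n$ with $n\geq2$. Its vertices occupy $n$ of the $n+1$ cyclically ordered boundary positions of Section \ref{type A}. By Lemma \ref{tilting}, we may omit any other unlabelled position instead. So it suffices to exchange the omitted position with its successor, that is, to replace $L_n$ by $2\to\dots\to n\to1$.

Let $\alpha$ and $\beta$ be the first and last arrows of $L_n$. Deleting $\alpha$ splits the quiver of $B$ in two. Let $e$ be the idempotent of the part containing $1$, and put $f=1-e$. Then $fBe=0$ and $eBf\cong eBe_1\otimes\alpha B$. The module $X=D(Be)$ has $Xf=0$, and there is an exact sequence
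\[0\to Xe_1\otimes\alpha B\to X\otimes_{eBe}eB\to X\to0.\]
Its middle term lies in $\thick(eB)$, so it has no morphisms to shifts of $fB$. The module $\alpha B$ has the projective resolution $e_nB\to\dots\to e_2B$. Hence $\Ext^*(X,fB)$ is concentrated in degree $n-1$, where it is the bimodule $(fBe_n/fB\beta)\otimes e_1Be$. Therefore $fB\oplus X[1-n]$ is a tilting complex, and its endomorphism algebra is the required one.
\end{proof}

\section{Singularity categories}

Let $\eta:u\to v$ be an arrow of degree $0$. Over any algebra $R$ whose quiver contains $\eta$ we write
\[U_\eta=e_uR/\eta R,\qquad\ol M=Me_v/M\eta.\]
To \emph{cap} $\eta$ is to add a vertex $x$ and arrows $v\xrightarrow{a}x\xrightarrow{b}u$, with $\deg a=0$ and $\deg b=1$. For a sheet $\Sigma$, let $\wh\Sigma$ be the polygon-tree quiver obtained by capping all its branch arrows.

\begin{theorem}\label{main}
Let $Q$ be a cyclically oriented quiver and $W$ a primitive potential such that $A=J(Q,W)$ is finite-dimensional. Then there is a triangle equivalence
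\[\sg(A)\simeq\cc_3(B_Q).\]
Moreover, $\gsg(A)\simeq D^b(B_Q)$ for the grading by any cut without branch arrows.
\end{theorem}
\begin{proof}
Such a cut exists by Proposition \ref{good cut}. By Proposition \ref{hull}, it suffices to find a tilting object of $\gsg(A)$ with endomorphism algebra $B_Q$. By Lemma \ref{blocks} below, we may assume that $Q$ is a block.

We claim that there are fully faithful triangle functors $\Phi_\Sigma:\gsg(J(\wh\Sigma))\to\gsg(A)$ with two properties.
\begin{itemize}
\item[(i)] Let $\alpha$ be an arrow of $\Sigma$ of degree $0$ such that $U_\alpha$ is CM over $J(\wh\Sigma)$. Then $U_\alpha$ is CM over $A$, and $\Phi_\Sigma(U_\alpha)\cong U_\alpha$.
\item[(ii)] $\gsg(A)$ is the tree amalgam of the images of the $\Phi_\Sigma$, along the objects $U_\eta$ of the branch arrows.
\end{itemize}
We use induction on the number of branch arrows. If there is none, take the identity functor. Otherwise apply Proposition \ref{gluing} to one branch arrow. Each algebra $\wh A_j$ occurring there has fewer branch arrows, and its quivers $\wh\Sigma$ are those of the sheets of $Q$ lying in $Q_j$. Composing its functors with $\Phi_j$ proves the claim.

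Now Proposition \ref{sheet} and Lemma \ref{tilting} give a tilting object whose endomorphism algebra differs from $B_Q$ only in the positions of the labels, the cyclic orders being the same. Lemma \ref{positions} completes the proof.
\end{proof}

The reduction to blocks is of a known kind, compare \cite{Lu2}.

\begin{lemma}\label{blocks}
If $Q$ is the union of subquivers $Q',Q''$ with at most one common vertex, then $\gsg(A)\simeq\gsg(J(Q'))\times\gsg(J(Q''))$.
\end{lemma}
\begin{proof}
We may assume that there is a common vertex $w$. Put $A'=J(Q')$ and $A''=J(Q'')$. The algebra $A$ has a basis of alternating products of basis paths of $A'$ and $A''$, joined at $w$. So an induced module $M\otimes_{A'}A$ restricts over $A'$ to the sum of $M$ and a projective, and over $A''$ to a projective. The same holds for left modules, and with $A',A''$ exchanged. Thus induction and restriction are exact and preserve projectives. By adjunction, the two induction functors embed the singularity categories fully faithfully, with orthogonal images. The images generate, by the exact sequences
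\[0\to Ne_w\otimes e_wA\to(N\otimes_{A'}A)\oplus(N\otimes_{A''}A)\to N\to0.\qedhere\]
\end{proof}

Next we describe a cap. Let $Q'$ be a block with potential $W'$ and a cut. Let $\eta:u\to v$ have multiplicity one and degree $0$. Put $r=\partial_\eta W'$ and $R=KQ'/(\partial_\alpha W':\alpha\neq\eta)$. By Lemma \ref{basic},
\begin{equation}\label{r}
\eta r=0,\qquad r\eta=0,\qquad r\neq0\qquad\text{in }R.
\end{equation}
Let $\wh A$ be the path algebra of the capped quiver modulo its Jacobian relations. The new relations are $\eta a=0$, $b\eta=0$ and $ab=-r$. So an $\wh A$-module is an $R$-module $M$ together with a factorization of
\[-r:\ol M\to\{m\in Me_u:m\eta=0\}\]
through a vector space placed at $x$. Hence the induced module $\wh M=M\otimes_R\wh A$ is $M$ with $\ol M$ placed at $x$. Likewise $e_x\wh A(1)$ is $U_\eta$ with $K\oplus\ol{U_\eta}$ placed at $x$. This gives an exact sequence of $\wh A$-modules
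\begin{equation}\label{cap}
0\to U_\eta\to e_x\wh A(1)\to S_x(1)\to0.
\end{equation}
In particular, the $R$-module $U_\eta$ and all projective $R$-modules are restrictions of projective $\wh A$-modules.

\begin{lemma}\label{exceptional}
Suppose that $\wh A$ is finite-dimensional. Then $U_\eta$ is linear, $\Ext^1(M,U_\eta)=0$ for all linear $M$, and $U_\eta$ is exceptional in $\gsg(\wh A)$.
\end{lemma}
\begin{proof}
The first two statements follow from \eqref{cap}, because $S_x(1)$ lives in degree $-1$. Higher self-extensions vanish by Lemma \ref{linear}(a). For $n\geq1$, the degree $0$ part of $\Omega^nU_\eta$ is supported on proper successors of $u$ in the acyclic quiver of $\wh A_0$. So $\Hom(U_\eta,\Omega^nU_\eta)=0$. Finally, $U_\eta$ is not projective and $\End(U_\eta)=K$.
\end{proof}

For a single sheet we rely on the following description. A \emph{$2$-diagonal} of a polygon is a diagonal that cuts it into two polygons with even numbers of vertices.

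\begin{theorem}[{\cite[Section 3]{SS1}, \cite[Theorem 1.1]{SS2}}]\label{SS}
Let $Q$ be a polygon-tree quiver. Give a zigzag weight $1$ or $2$ according as its length is odd or even, and let $2N$ be the total weight.

(a) There is a $2N$-gon with $2$-diagonals $\rho(i)$, indexed by the vertices of $Q$, whose crossings correspond to the arrows. The regions along its boundary are alternately shaded and white. The shaded ones correspond to the outer arrows $i\to j$ and are bounded by $\rho(i)$, $\rho(j)$ and one boundary edge. The white ones correspond to the zigzags. The region of a zigzag has the crossings of its arrows as inner corners, lies between the regions of its first and last arrow, and contains one boundary edge if the length is even and none otherwise.

(b) $\sg(J(Q))$ is equivalent to the category of $2$-diagonals, which is $\cc_3(KL_{N-2})$. Here $\rho(i)$ corresponds to $\rad e_iJ(Q)$, and $\Omega$ to the rotation by one step. If $S_i$ occurs in the top of the module of a $2$-diagonal, then this diagonal crosses $\rho(i)$.
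\end{theorem}

\begin{proposition}\label{sheet}
Let $\eta_1,\dots,\eta_g$ be the branch arrows of a sheet $\Sigma$ in their cyclic order, and put $n=n_\Sigma$. Then $g\leq n$. The category $\gsg(J(\wh\Sigma))$ has a tilting object with endomorphism algebra $KL_n/\rad^2$ in which shifts of $U_{\eta_1},\dots,U_{\eta_g}$ occur at distinct vertices, in this cyclic order.
\end{proposition}
\begin{proof}
Apply Theorem \ref{SS} to $\wh\Sigma$, and let $F$ be its number of faces. It has $\sum m_C-2(F-1)$ zigzags. A zigzag with $h$ inner arrows has weight $2-h+2\lfloor h/2\rfloor$, and the numbers $h$ add up to $2(F-1)$. So
\[N=3+\sum(m_C-3)+\sum\lfloor h/2\rfloor.\]
The caps are triangles. The zigzags of $\wh\Sigma$ are the paths $ab$, with $h=0$, and the extensions of the zigzags $z$ of $\Sigma$, with $h=g(z)$. Hence $N=n+2$.

By Theorem \ref{hanihara}, $\gsg(J(\wh\Sigma))\simeq D^b(K\Delta)$ for a union $\Delta$ of Dynkin quivers. By Proposition \ref{hull}, $\cc_3(K\Delta)\simeq\cc_3(KL_n)$. Comparing Auslander-Reiten quivers, we see that $\Delta$ has type $\A_n$.

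Consider the cap $v\xrightarrow{a}x\xrightarrow{b}u$ of a branch arrow $\eta$. The regions of $a$, $ab$ and $b$ occupy three consecutive boundary edges $p_0p_1$, $p_1p_2$ and $p_2p_3$. Here $\rho(x)=p_0p_3$, and $\rho(v)$ ends at $p_1$. By \eqref{cap}, $U_\eta$ corresponds to $\rho(x)$, so it is a boundary object. The module $\Omega U_\eta$ has top $S_v$. Since $p_1p_4$ does not cross $\rho(v)$, the rotation $\Omega$ sends $p_i$ to $p_{i-1}$. It therefore runs from the last arrow of each zigzag towards the first.

Write $U_l=U_{\eta_l}$. We conclude that
\[\Omega^{k_l}U_1\cong U_l(-a_l),\qquad0=k_1<k_2<\dots<k_g<2N,\]
for some integers $a_l$. From $\nu=(-1)[3]$ and $\nu^{n+1}U_1\cong U_1[n-1]$ we get $\Omega^{2N}U_1\cong U_1(-n-1)$. Taking syzygies does not lower the least degree of a module, so $0=a_1\leq\dots\leq a_g\leq n+1$. Moreover, $U_l$ is a shift of $\nu^{-a_l}U_1$.

No two of the $U_l$ are shifts of each other. Indeed, $U_l\cong U_{l'}[m]$ is impossible for $m\geq1$ by Lemmas \ref{linear}(a) and \ref{exceptional}. For $m=0$, comparing minimal presentations gives $l=l'$. Thus the $U_l$ occupy distinct boundary positions in the stated cyclic order.

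In particular $g\leq1$ if $n=1$, which proves $g\leq n$ when $g\leq2$. The caps occupy disjoint triples of edges, so $3g\leq2n+4$, which proves $g\leq n$ when $g\geq3$. Hence one of the $n+1$ boundary positions is free. Omitting it gives the tilting object, by Section \ref{type A}.
\end{proof}

It remains to prove the gluing step. Let $Q$ be a block such that $A=J(Q)$ is finite-dimensional, graded by a cut. Let $\eta:u\to v$ have degree $0$ and multiplicity $d\geq3$. Removing $\eta$ from the incidence tree presents $Q$ as a union of blocks $Q_1,\dots,Q_d$, any two of which meet exactly in $\eta$. Define $r_j$, $R_j$ and $\wh A_j$ from $(Q_j,\eta)$ as above. Put $\Lambda_j=(R_j)_0$ and $U=U_\eta$.

Let $H$ be the path algebra of the arrow $\eta$. Its indecomposable modules are $e_uH$, $e_vH$ and the simple injective module $S_u=U$. A $\Lambda$-module $X$ is a family of $\Lambda_j$-modules $X_j$ with a common restriction to $H$. An $A$-module is a family of $R_j$-modules with a common restriction to $H$, on which $\sum r_j$ acts by zero.

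Put $F_i=-\otimes_{\Lambda_i}\Lambda$ and $\theta_j=-\otimes_{\Lambda_j}(R_j)_1$. Lemma \ref{basic}(a) gives $(e_u+e_v)\Lambda_j(e_u+e_v)=H$. Hence
\begin{equation}\label{F}
(F_iY)_i=Y,\qquad(F_iY)_j=Y|_H\otimes_H\Lambda_j\quad(j\neq i).
\end{equation}
By \eqref{r}, there are natural maps $\kappa_j:\ol X\to\theta_jX_j$, $y\mapsto y\otimes r_j$. If $X_j$ is induced from $H$, then $\kappa_j$ is injective: only the summands $e_v\Lambda_j$ contribute to $\ol X$, and $r_j\neq0$. We consider the condition
\begin{equation}\tag{$*$}
\ker\kappa_j\cap\ker\kappa_k=0\quad\text{whenever }j\neq k.
\end{equation}
It passes to direct sums. By \eqref{F} it holds for each $F_iY$, and in particular for the projective $\Lambda$-modules and for $U$.

\begin{lemma}\label{structure}
Let $X$ satisfy $(*)$, and put $X'=X\otimes_\Lambda A_1$.

(a) There is an exact sequence, which splits over each $\Lambda_j$,
\begin{equation}\label{seq}
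0\to\ol X\otimes U\to\bigoplus_kF_k\theta_kX_k\to X'\to0.
\end{equation}

(b) The natural map $\theta_jX_j\to X'_j$ is a split monomorphism. Its cokernel is induced from an $H$-module whose isomorphism class depends only on those of $X_1,\dots,X_d$.

(c) $X'$ satisfies $(*)$.

(d) The restriction of $N=X\otimes_\Lambda A$ to $R_j$ is the direct sum of $X_j\otimes_{\Lambda_j}R_j$ and degree shifts of copies of $e_uR_j$, $e_vR_j$ and $U$. An element of $Ne_v$ annihilated by all $r_k$ lies in $N\eta$. The dimension of $N$ depends only on the isomorphism classes of $X_1,\dots,X_d$.
\end{lemma}
\begin{proof}
A map $X'\to Z$ is a family of maps $\theta_kX_k\to Z_k$ under which the images of the elements $y\otimes r_k$ add up to zero for each $y\in Xe_v$. So \eqref{seq} is right exact, with first map $y\otimes e_u\mapsto(\kappa_ky)_k$. By \eqref{F}, the restriction of this map to $\Lambda_j$ has the form
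\[\ol X\otimes U\to\theta_jX_j\oplus(V\otimes_H\Lambda_j),\qquad V=\bigoplus_{k\neq j}(\theta_kX_k)|_H.\]
Its second component is induced from the map $(\kappa_k)_{k\neq j}:\ol X\otimes S_u\to V$. This map is injective by $(*)$, \emph{because $d\geq3$}. It splits since $S_u$ is an injective $H$-module. Let $V_j$ be its cokernel. Then $\theta_jX_j\to X'_j$ is a split monomorphism with cokernel $V_j\otimes_H\Lambda_j$. With the Krull-Schmidt theorem, this proves (a) and (b).

Over $\Lambda$ we have $\ol U=0$. So $\ol{X'}=\bigoplus_k\ol{\theta_kX_k}$, and the map $\ol{X'}\to\ol{V_j}$ has the $j$-th summand as its kernel. Now $\kappa_j$ is natural, and it is injective for $V_j\otimes_H\Lambda_j$. Hence its kernel on $\ol{X'}$ lies in the $j$-th summand. This proves (c).

We can therefore apply (b) to every component $N_n$. It gives
\[(N_{n+1})_j=\theta_j(N_n)_j\oplus(V^{n+1}_j\otimes_H\Lambda_j)\]
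for certain $H$-modules $V_j^{n+1}$, the first summand being embedded by multiplication. Since $R_j$ is the tensor algebra of $(R_j)_1$ over $\Lambda_j$, we obtain
\[N|_{R_j}\cong(X_j\otimes_{\Lambda_j}R_j)\oplus\bigoplus_{n\geq1}(V^n_j\otimes_HR_j)(-n).\]
This proves the first statement of (d). The second follows from (b) and $(*)$ for each $N_n$, and the third by iterating (b).
\end{proof}

Take $X=\Lambda$. We see that $R_j$ is a summand of the restriction of $A$. So $R_j$ and $\wh A_j$ are finite-dimensional.

\begin{lemma}\label{ext}
Let $N=X\otimes_\Lambda A(m)$, where $X$ satisfies $(*)$. Let $N'$ be any graded $\wh A_j$-module with the same restriction to $R_j$ as $N$. Then for every graded $R_j$-module $M$,
\[\dim\Ext^1_A(M\otimes_{R_j}A,N)\leq\dim\Ext^1_{\wh A_j}(\wh M,N').\]
\end{lemma}
\begin{proof}
Take an extension $0\to N\to Z\to M\otimes_{R_j}A\to0$. Restrict it to $R_j$ and pull it back to $M$, obtaining $0\to N\to Z'\to M\to0$. By adjunction, the first sequence splits if the second does. So this defines an injective linear map into $\Ext^1_{R_j}(M,N)$.

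If $y\in Ne_v$ lies in $Z'\eta$, then it lies in $Z\eta$, and so it is annihilated by all $r_k$. By Lemma \ref{structure}(d) it lies in $N\eta$. Thus $\ol N\to\ol{Z'}$ is injective, and the second sequence stays exact after induction to $\wh A_j$. Push it out along the counit $\wh N\to N'$. This gives a class in $\Ext^1_{\wh A_j}(\wh M,N')$ that restricts to the class of $Z'$. Hence the image of our injection lies in the image of the restriction map from $\Ext^1_{\wh A_j}(\wh M,N')$.
\end{proof}

\begin{proposition}\label{gluing}
There are fully faithful triangle functors $\Phi_j:\gsg(\wh A_j)\to\gsg(A)$ such that $\gsg(A)$ is the amalgam of their images over $U_\eta$. If $\alpha$ is an arrow of $Q_j$ of degree $0$ and $U_\alpha$ is CM over $\wh A_j$, then $U_\alpha$ is CM over $A$ and $\Phi_j(U_\alpha)\cong U_\alpha$.
\end{proposition}
\begin{proof}
For a $\Lambda_j$-module $Y$ put $\wt Y=Y\otimes_{\Lambda_j}\wh A_j$ and $\Phi_jY=Y\otimes_{\Lambda_j}A$. Let $\cy_j$ be the category of those $Y$ for which $\wt Y$ is CM. We proceed in five steps.

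\textbf{Step 1}: \emph{$D^b(\cy_j)/\thick(\Lambda_j)\simeq\gsg(\wh A_j)$.}
The functor $Y\mapsto\wt Y$ identifies $\cy_j$ with the category of CM modules presented by $\add(1-e_x)\wh A_j$. This category is closed under extensions and summands in $\gr\wh A_j$, and we give it the induced exact structure. Its groups $\Ext^2$ embed in those of $\gr\wh A_j$. So by Lemma \ref{linear}(a), the groups $\Ext^n$ with $n\geq2$ between its objects vanish in both categories. Therefore $D^b(\cy_j)$ is a thick subcategory of $D^b(\gr\wh A_j)$.

The category $\cy_j$ contains $\Lambda_j$ and $U$. It is stable under $\theta_j$, because $\wt{\theta_jY}=\wt Y_{\geq1}(1)$. By \eqref{cap}, the module $(\wh A_j)_{\geq n}(n)$ is induced from $\theta_j^n\Lambda_j\oplus\theta_j^{n-1}U\in\cy_j$ for $n\geq1$. Now apply Lemma \ref{linear}(b) and (c) with $\epsilon=1-e_x$. The quotient is idempotent complete, since $\thick(\Lambda_j)$ is generated by an exceptional sequence.

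\textbf{Step 2}: \emph{$\Phi_j$ sends $\cy_j$ to linear modules and induces a fully faithful functor $D^b(\cy_j)\to D^b(\gr A)$.}
Let $Y,Y'\in\cy_j$ and $M=Y\otimes_{\Lambda_j}R_j$, so that $\wh M=\wt Y$. By Lemma \ref{structure}(d), the restriction of $A(m)$ to $R_j$ is also the restriction of a projective $\wh A_j$-module. So $\Ext^1(\Phi_jY,A(m))=0$ for all $m$ by Lemma \ref{ext}, and $\Phi_jY$ is linear.

Apply Lemma \ref{structure}(d) to the opposite quiver. It shows that the restriction of $A$ to $R_j$ on the left is a sum of projectives and copies of $R_je_v/R_j\eta$. An exact sequence in $\cy_j$ gives exact sequences of the modules $M$ and of the spaces $\ol M=M\otimes_{R_j}(R_je_v/R_j\eta)$. Hence $\Phi_j$ is exact.

By \eqref{F}, taking the degree $0$ part and restricting to $\Lambda_j$ recovers $Y$ from $\Phi_jY$. So $\Phi_j$ is fully faithful, by adjunction, and it is injective on $\Ext^1$. By Lemma \ref{structure}(d), $\Phi_jY'$ has the same restriction to $R_j$ as the sum of $\wt{Y'}$ and a projective $\wh A_j$-module. Lemma \ref{ext} now shows that $\Phi_j$ is bijective on $\Ext^1$. Higher extensions vanish on both sides, which completes this step.

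Let $\ck_j$ be the image of $D^b(\cy_j)$, and let $\ck\subseteq D^b(\gr A)$ be generated by $\ck_1,\dots,\ck_d$. By Lemma \ref{linear}(a), the spaces $\Hom^*$ in $\ck$ are finite-dimensional. Each $\ck_j$ contains the subcategory $\ck_0$ generated by the exceptional sequence $(e_vA,e_uA,U)$.

\textbf{Step 3}: \emph{$\ck$ is the amalgam of the $\ck_j$ over $\ck_0$.}
Let $i\neq j$, $Y\in\cy_i$ and $Y'\in\cy_j$. By \eqref{F} and Lemma \ref{structure}(d), the restriction of $\Phi_jY'$ to $R_i$ is that of a projective $\wh A_i$-module. So $\Ext^n(\Phi_iY,\Phi_jY')=0$ for all $n\geq1$, by Lemmas \ref{ext} and \ref{linear}(a).

Consider the natural map $c:\Phi_j(Y'|_H\otimes_H\Lambda_j)\to\Phi_jY'$, whose source lies in $\ck_0$. By \eqref{F}, its degree $0$ part restricts to an isomorphism over $\Lambda_i$. Hence $\Hom^*(\Phi_iY,c)$ is bijective. So modulo $\ck_0$, the object $\Phi_jY'$ is isomorphic to an object of $\ck_i^\perp$, namely the cone of $c$. This gives the orthogonality.

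\textbf{Step 4}: \emph{$\ck/\thick(A)\simeq\gsg(A)$.}
By Lemma \ref{linear}, it suffices to show that $A_{n+1}\otimes_\Lambda A\in\ck$ for $n\geq0$. Put $X=A_n$. By Lemma \ref{structure} and induction on $n$, the module $X$ satisfies $(*)$ and each $X_k$ lies in $\cy_k$. Tensoring \eqref{seq} with $A$ gives a right exact sequence
\[0\to\ol X\otimes U\to\bigoplus_k\Phi_k(\theta_kX_k)\to A_{n+1}\otimes_\Lambda A\to0.\]
All terms of \eqref{seq} satisfy $(*)$, and \eqref{seq} splits over each $\Lambda_j$. By Lemma \ref{structure}(d), the dimension of the middle term above is the sum of the dimensions of the outer terms. So the sequence is exact, and its last term lies in $\ck$.

\textbf{Step 5}: \emph{passage to the quotient.}
Let $\cp_0=\thick(e_uA,e_vA)$, and let $\cp_k\subseteq\ck_k$ be generated by the $e_wA$ with $w\in Q_k$. By Step 3, $\ck/\cp_0$ is the amalgam of the $\ck_j/\cp_0$ over $U$. By Steps 1 and 2, $\ck_k/\cp_k\simeq\gsg(\wh A_k)$, and $U$ is exceptional there by Lemma \ref{exceptional}. Any set of the projectives $e_wA$ can be ordered into an exceptional sequence. So we may apply Lemma \ref{quotient} to the images of $\cp_1,\dots,\cp_d$ in turn. It shows that $\ck/\thick(A)$ is the amalgam of the $\ck_j/\cp_j$ over $U$. With Step 4, this proves the first statement. The second follows from Step 2, applied to $Y=U_\alpha$.
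\end{proof}

This completes the proof of Theorem \ref{main}. Often $B_Q$ can be replaced by a hereditary algebra.

\begin{corollary}\label{trees}
Suppose that $A=J(Q)$ is finite-dimensional and that each sheet has at most two branch arrows. Label ends of the quivers $L_{n_\Sigma}$ by the branch arrows, and let $\Delta$ be the forest obtained by identifying equal labels. Then $\sg(A)$ is the $2$-cluster category of $\Delta$. Every finite tree occurs as the underlying graph of such a $\Delta$.
\end{corollary}
\begin{proof}
In the tree amalgam $D^b(B_Q)$, two labels of one sheet belong to boundary objects $\nu X$ and $X$. Apply Lemma \ref{tilting} to the hereditary tilting objects of Section \ref{type A}. This gives $D^b(B_Q)\simeq D^b(K\Delta)$, and Proposition \ref{hull} applies.

Given a tree, attach three new leaves to each vertex, and orient the result so that every vertex is a source or a sink. Add a vertex $c$, with arrows from $c$ to all sources and from all sinks to $c$. This quiver is a block whose faces are triangles, one for each edge. Its algebra is finite-dimensional by Proposition \ref{good cut}(b). The branch arrows correspond to the original vertices, and each sheet is a single face. We have $n_\Sigma=2$ for the original edges and $n_\Sigma=1$ for the new ones. So $\Delta$ is the given tree.
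\end{proof}

\begin{example}\label{star}
Let $Q$ consist of an arrow $u\to v$ and $d\geq3$ paths from $v$ to $u$, of lengths $\ell_1,\dots,\ell_d\geq2$, that meet only at their ends. Then $J(Q)$ is finite-dimensional, and the $j$-th sheet has $n_\Sigma=\ell_j-1$. So $\sg(J(Q))$ is the $2$-cluster category of the star whose $j$-th arm has $\ell_j-1$ vertices, counting the centre. For $d=3$ these are the cluster-tilted algebras of the canonical algebras with three weights, for which the case $\ell_1=2$ is treated in \cite{Lu}. The weights $(3,4,4)$, $(3,4,5)$ and $(3,4,6)$ give $\E_6$, $\E_7$ and $\E_8$. The weights $(4,4,4)$ give $\wt\E_6$.
\end{example}

\section{Cohen-Macaulay type}

We now determine when $A=J(Q)$ is CM-finite. By Theorem \ref{main}, it suffices to consider a block. Call a branch arrow \emph{essential} if it lies on at least three sheets $\Sigma$ with $n_\Sigma\geq2$. For a connected union $Q'$ of sheets put
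\[p(Q')=1+\sum_{\Sigma\subseteq Q'}(n_\Sigma-1).\]

\begin{theorem}\label{CM finite}
Let $Q$ be a block such that $A=J(Q)$ is finite-dimensional. Then $A$ is CM-finite if and only if one of the following holds.

(a) No branch arrow is essential. Then $\sg(A)$ is the $2$-cluster category of type $\A_{p(Q)}$.

(b) Exactly one branch arrow is essential. Among the blocks $Q_j$ into which it divides $Q$, exactly three have $p(Q_j)\geq2$, and these values $p_1,p_2,p_3$ satisfy
\[\frac1{p_1}+\frac1{p_2}+\frac1{p_3}>1.\]
Then $\sg(A)$ is the $2$-cluster category of the star of type $\D$ or $\E$ whose arms have $p_1,p_2,p_3$ vertices, counting the centre.
\end{theorem}
\begin{proof}
By Theorems \ref{main} and \ref{hanihara} and Proposition \ref{hull}, $A$ is CM-finite if and only if $B_Q$ is derived equivalent to the path algebra of a Dynkin quiver. A sheet with $n_\Sigma=1$ has at most one branch arrow. So it adds nothing to $B_Q$ unless $B_Q=K$, and we discard such sheets.

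Suppose that two branch arrows are essential. Take the sheets on the path joining them, and two further sheets at each end. Let $e$ be the sum of the corresponding vertex idempotents of $B_Q$. The algebra $eB_Qe$ is glued from these sheets, each with at most two glued vertices. By Lemma \ref{positions} and the proof of Corollary \ref{trees}, it is derived equivalent to the path algebra of a tree with two vertices of valency three. So its perfect derived category has infinitely many indecomposable objects up to shift. It embeds fully in $D^b(B_Q)$, and hence $A$ is not CM-finite.

Now suppose that at most one branch arrow is essential. Let $\eta$ be a branch arrow lying on exactly two of the remaining sheets, with numbers $n$ and $n'$. Choose tilting objects with endomorphism algebras $KL_n$ and $KL_{n'}$, such that $U_\eta$ is the last vertex of the first and the first vertex of the second. By Lemma \ref{tilting}, the two subcategories generate a copy of $D^b(KL_{n+n'-1})$. Up to shift, their boundary objects other than $U_\eta$ become the simple modules and the longest projective module. So they remain boundary objects, and we may treat the two subcategories as a single member of the tree amalgam.

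Repeat this as long as possible. If no branch arrow is essential, we end with $D^b(KL_{p(Q)})$. If one is essential, we end with the amalgam of the categories $D^b(KL_{p(Q_j)})$ over a common boundary object. By Lemma \ref{tilting}, this is the derived category of the star whose arms have $p(Q_j)$ vertices. At least three arms are nontrivial, so this star is Dynkin exactly under the condition in (b).
\end{proof}

\end{document}
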